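\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath, amssymb, a4wide, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{note}[theorem]{\indent\sc Note}

\def\R{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Large Spheres in Small Spheres]{Large Spheres in Small Spheres:\\ Isometric Immersions of Least Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n\geq 2$ and $R>1$ we construct a real analytic isometric immersion of the round $n$-sphere of radius $R$ into the unit sphere of dimension $2n.$ By a theorem of \textsc{Moore} no smaller dimension is possible, while the classical construction by means of a Clifford torus needs dimension $2n+1.$ The immersions come from orthogonal coordinates on a hemisphere of $S^{n+1}$ whose Lam\'e coefficients satisfy a quadratic relation. For $R$ close to $1$ we obtain embeddings.
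\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a gap of one dimension left by a theorem of \textsc{Moore} \cite{Moore} from 1972, the compact counterpart of \textsc{Hilbert}'s theorem on the hyperbolic plane. Let $S^n(R)$ be the round sphere of radius $R$ and $S^n=S^n(1).$ Given $n\geq 2$ and $R>1,$ one asks for the least $N$ such that $S^n(R)$ has a smooth isometric immersion into $S^N.$ \textsc{Cartan} \cite{Cartan} proved that small pieces of $S^n(R)$ require $N\geq 2n-1,$ and that this suffices for them. \textsc{Moore} \cite[Thm.\ 3]{Moore} showed that a complete simply connected $n$-manifold of constant curvature has a global coordinate system if it is isometrically immersed in a $(2n-1)$-dimensional space form of larger curvature. The whole sphere therefore requires $N\geq 2n.$ On the other hand $S^n(R)$ lies in $\R^{n+1},$ and $\R^{n+1}$ covers isometrically a \emph{Clifford torus} in $S^{2n+1},$ a product of $n+1$ plane circles. So the answer is $2n$ or $2n+1.$

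In low dimensions there are homogeneous examples with $N=2n$ for special radii: the Veronese surface $S^2(\sqrt3)\to S^4$ and the minimal immersion $S^3(4)\to S^6$ of \textsc{Ejiri} \cite{Ejiri}. For $n\geq 4$ the problem is overdetermined, with $n(n+1)/2$ equations for $2n$ functions, and we know of no earlier example for any $R>1.$ The loop group method of \textsc{Ferus} and \textsc{Pedit} \cite{FP} yields many local solutions. But these have flat normal bundle, and under this condition \textsc{Moore}'s obstruction persists in every codimension (see \textsc{Brander} \cite{Brander}). For Euclidean targets, smooth isometric immersions in codimension $n$ have recently been found for all closed surfaces \cite{OpenAI} and, by \textsc{Guimar\~aes} \cite{Guimaraes}, for hyperbolic $n$-space. These results do not cover the present problem. We solve it for all dimensions and all radii:

\begin{theorem}\label{THM: main}
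Let $n\geq 2.$ For every $R>1$ there is a real analytic isometric immersion $S^n(R)\to S^{2n}.$ Moreover, there is $R_n>1$ such that it can be chosen to be an embedding if $R\leq R_n.$
\end{theorem}

In view of \textsc{Moore}'s theorem the dimension $2n$ is optimal. Thus the least dimension for isometric immersions of a round sphere is now known for simply connected target spaces of any constant curvature (Corollary \ref{COR: table}). We do not decide whether embeddings exist for large $R.$

The proof has two parts. First we add one dimension and regard $S^n$ as the equator $\{\tau=0\}$ of $S^{n+1},$ where $\tau$ is a height function. Suppose that near this equator the metric of $S^{n+1}$ can be written as
\begin{equation}\label{EQ: intro}
\sum_{i=1}^{n+1}H_i^2\,du_i^2\qquad\text{with}\qquad \sum_{i=1}^{n+1}H_i^2=1+\kappa\tau^2,\qquad \kappa=R^2-1.
\end{equation}
From the functions $H_i$ we build a normal bundle of rank $n$ and a second fundamental form for the equator. The term $\kappa\tau^2$ vanishes there together with its differential, but it provides exactly the normal curvature demanded by the Ricci equation. The equator then immerses isometrically into $S^{2n}(1/R)$ (Proposition \ref{PROP: immersion}).

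The second part is global: the coordinates \eqref{EQ: intro} have to be regular along the entire equator. Polar coordinates, suitably reparametrized, do satisfy the quadratic relation. However, they degenerate at their poles, and these lie on the equator. We therefore replace the parallel hyperspheres of polar coordinates by a slightly tilted family, governed by an ordinary differential equation which preserves the quadratic relation (Proposition \ref{PROP: extension}). The tilt can be chosen so that the hyperspheres leave the closed upper hemisphere before they shrink to a point (Lemma \ref{LEM: sweeping}). Induction on the dimension then gives regular coordinates on the whole closed hemisphere (Theorem \ref{THM: nets}).

We construct the coordinates in Section \ref{SEC: nets} and the immersions in Section \ref{SEC: immersions}. Section \ref{SEC: embeddings} treats embeddings. The differential equation is analysed in Appendix \ref{APP: sweeping}.

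\section{Preliminaries}\label{SEC: preliminaries}

We write $Q^N_c$ for the complete simply connected $N$-manifold of constant curvature $c.$ The fundamental theorem of submanifolds (see e.g.\ \cite[Ch.\ 1]{DT}) will be used in the following form.

\begin{theorem}\label{THM: fundamental}
Let $M$ be a simply connected $n$-manifold of constant curvature $1$ and let $c\in\R.$ Let $\mathcal N\to M$ be a Euclidean vector bundle of rank $k$ with a metric connection of curvature $R^\perp.$ Let $\alpha$ be a symmetric $\mathcal N$-valued bilinear form on $TM,$ and define $A_\nu$ by $\ip{A_\nu v}{w}=\ip{\alpha(v,w)}{\nu}.$ Assume the equations of Gauss, Codazzi and Ricci:
\begin{gather*}
\ip{\alpha(v,v')}{\alpha(w,w')}-\ip{\alpha(v,w')}{\alpha(w,v')}
=(1-c)\big(\ip{v}{v'}\ip{w}{w'}-\ip{v}{w'}\ip{w}{v'}\big),\\
(\nabla_v\alpha)(w,\cdot)=(\nabla_w\alpha)(v,\cdot),\qquad
\ip{R^\perp(v,w)\nu}{\nu'}=\ip{[A_\nu,A_{\nu'}]v}{w}.
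\end{gather*}
Then there is an isometric immersion $M\to Q^{n+k}_c$ with normal bundle $\mathcal N$ and second fundamental form $\alpha.$
\end{theorem}

The immersion is found by integrating a linear system whose coefficients are given by the data. It is therefore real analytic if the data are.

Let $p=(1,0,\dots,0)\in S^d\subset\R^{d+1}$ and $\tau=\ip{\cdot}{p}.$ An \emph{orthogonal net} in $S^d$ is a real analytic map $X:U\to S^d,$ with $U\subset\R^d$ open, whose partial derivatives are nonzero and pairwise orthogonal. Thus $X$ is a local diffeomorphism, and $\partial_iX=H_ie_i$ with orthonormal vectors $e_i$ and positive functions $H_i,$ the \emph{Lam\'e coefficients}. For $i\neq j$ we set $h_{ij}=\partial_iH_j/H_i.$ For pairwise distinct indices one has the classical equations (see \cite{Darboux})
\begin{equation}\label{EQ: Darboux}
\partial_iH_j=h_{ij}H_i,\qquad \partial_je_i=h_{ij}e_j,\qquad \partial_kh_{ij}=h_{ik}h_{kj}.
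\end{equation}
Indeed, differentiating the orthogonality relations shows that $\partial_i\partial_jX$ lies in the span of $e_i$ and $e_j.$ This gives the second equation, and the third is the $e_j$-component of $\partial_k\partial_je_i=\partial_j\partial_ke_i.$

Let $\mathcal P$ be the space of real polynomials of degree at most two, with the norm $\|q\|=\max_{[-1,1]}|q|,$ and let
$$q_\kappa(\tau)=1+\kappa\tau^2.$$
For $0<\delta\leq\frac12$ the cap $C_\delta=\{x\in S^d:\ \tau(x)\geq-\delta\}$ is slightly larger than a hemisphere. Given $q\in\mathcal P,$ we call an orthogonal net $X$ a \emph{$(q,\delta)$-net} if
\begin{enumerate}[(i)]
\item $\sum_{i=1}^dH_i^2=q(\tau\circ X)$ on $U,$
\item $X^{-1}(C_\delta)$ is compact and $p\in X(U),$
\item $H_i\geq\delta$ on $X^{-1}(C_\delta)$ for all $i.$
\end{enumerate}
These conditions remain valid if $\delta$ is decreased.

\begin{lemma}\label{LEM: covering}
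The image of a $(q,\delta)$-net $X$ in $S^d$ contains $C_\delta.$ If $d\geq 3,$ then $X$ maps each component of $\{\tau\circ X=0\}$ diffeomorphically onto the equator $S^{d-1}.$
\end{lemma}

\begin{proof}
The set $X(U)\cap C_\delta$ is open in $C_\delta.$ By (ii) it is compact and nonempty, so it equals $C_\delta.$ Hence $\{\tau\circ X=0\}$ is a nonempty compact hypersurface which $X$ maps to the equator by a local diffeomorphism. Each of its components therefore covers the equator, and the equator is simply connected for $d\geq3.$
\end{proof}

\section{Orthogonal Nets on a Hemisphere}\label{SEC: nets}

The aim of this section is the following existence result. We need it only for the polynomials $q_\kappa,$ but the induction forces us to include all nearby polynomials.

\begin{theorem}\label{THM: nets}
Let $\kappa\geq0$ and $d\geq1.$ There is $\delta\in(0,\frac12]$ such that for every $q\in\mathcal P$ with $\|q-q_\kappa\|<\delta$ there exists a $(q,\delta)$-net in $S^d.$
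\end{theorem}

We first explain how to pass from $S^{d-1}$ to $S^d.$ Let $L$ be $\R^3$ with coordinates $(s,\tau,z)$ and the Lorentzian form $-s^2+\tau^2+z^2.$ A polynomial $q\in\mathcal P$ defines a second quadratic form $Q=s^2q(\tau/s)$ on $L;$ its polarization is also denoted by $Q.$ For $a,b\in\R$ we consider the initial value problem
\begin{equation}\label{EQ: ODE}
\begin{gathered}
\dot E_0=\lambda_0E_2,\qquad \dot E_1=\lambda_1E_2,\qquad \dot E_2=\lambda_0E_0-\lambda_1E_1,\\
\dot\lambda_0=Q(E_0,E_2),\qquad\dot\lambda_1=Q(E_1,E_2),\qquad \lambda_0(0)=a,\quad\lambda_1(0)=b,
\end{gathered}
\end{equation}
where $E_0(0),E_1(0),E_2(0)$ is the standard basis of $L.$ The solution is real analytic. By the first line of \eqref{EQ: ODE} the frame $E_0,E_1,E_2$ stays Lorentz orthonormal, with $E_0$ timelike and future pointing. For $y\in[-1,1]$ we put
$$V(t,y)=E_0(t)+yE_1(t),\qquad \lambda(t,y)=\lambda_0(t)+y\lambda_1(t).$$
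The vector $V$ is causal and future pointing, so $s(V)>0.$ From $\partial_tV=\lambda E_2$ and $\partial_t\lambda=Q(V,E_2)$ we see that $Q(V)-\lambda^2$ does not depend on $t.$ Thus
\begin{equation}\label{EQ: integral}
Q(V)-\lambda^2=\hat q(y),\qquad\text{where}\quad \hat q(y):=q(y)-(a+by)^2.
\end{equation}

\begin{proposition}\label{PROP: extension}
Let $Y=(y,Y'):\hat U\to S^{d-1}\subset\R\times\R^{d-1}$ be an orthogonal net with $\sum_i|\partial_iY|^2=\hat q(y).$ Assume that the solution of \eqref{EQ: ODE} exists on $(-T,T),$ and let
$$U=\{(u,t)\in\hat U\times(-T,T):\ \lambda(t,y(u))>0\}.$$
Then
$$X:U\to S^d,\qquad X(u,t)=\frac{1}{s(V)}\big(\tau(V),\,Y'(u),\,z(V)\big),\qquad V=V(t,y(u)),$$
is an orthogonal net satisfying {\rm (i)}. Its Lam\'e coefficients are $|\partial_iY|/s(V)$ for $i<d,$ and $\lambda/s(V).$
\end{proposition}

\begin{proof}
The vector $Z=(V,Y')$ in the Lorentzian space $L\oplus\R^{d-1}$ is null, since $-1+y^2+|Y'|^2=0.$ Up to the order of the coordinates $Z=s(V)\cdot(1,X).$ Hence $|X|=1$ and $\ip{dZ}{dZ}=s(V)^2|dX|^2.$ As $dZ=(\lambda E_2\,dt+E_1\,dy,\ dY'),$ we get
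$$|dX|^2=s(V)^{-2}\big(|dY|^2+\lambda^2dt^2\big).$$
So $X$ is an orthogonal net with the stated Lam\'e coefficients. By \eqref{EQ: integral} the sum of their squares is $Q(V)/s(V)^2=q(\tau\circ X).$
\end{proof}

For fixed $t$ the map $X(\cdot,t)$ is a M\"obius image of $Y$ in the hypersphere of $S^d$ determined by $E_2(t).$ The next lemma provides a family of such hyperspheres which crosses the closed hemisphere $\{\tau\geq0\}$ completely, with positive speed, and which uses only little more than a hemisphere of $S^{d-1}$ for this. It is proved in Appendix \ref{APP: sweeping}.

\begin{lemma}[Sweeping Lemma]\label{LEM: sweeping}
Let $q=q_\kappa$ with $\kappa\geq0,$ and let $\eta>0.$ There are $a>0,$ $b\in\R$ and $T>0$ with $a+|b|<\eta$ such that the solution of \eqref{EQ: ODE} exists on $[-T,T]$ and such that for all $(t,y)\in[-T,T]\times[-1,1]$
$$\tau(V(t,y))\geq0\quad\Longrightarrow\quad |t|<T,\quad y>-\eta,\quad\lambda(t,y)>0.$$
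\end{lemma}

\begin{proof}[\indent\textsc{Proof of Theorem \ref{THM: nets}}]
For $d=1$ we take $\delta=\frac12.$ If $\|q-q_\kappa\|<\frac12,$ then $q>\frac12$ on $[-1,1].$ The solution of $\vartheta'=\sqrt{q(\cos\vartheta)},$ $\vartheta(0)=0,$ is then a diffeomorphism of $\R,$ and $X=(\cos\vartheta,\sin\vartheta)$ is a $(q,\frac12)$-net on the interval where $|\vartheta|<\pi.$

Let $d\geq2$ and assume that the theorem holds for $d-1$ with the constant $\eta\leq\frac12.$ Choose $a,b,T$ for this $\eta$ by Lemma \ref{LEM: sweeping}. We keep these numbers fixed and let $q$ vary. Solutions of \eqref{EQ: ODE} depend continuously on $q,$ and the rectangle $[-T,T]\times[-1,1]$ is compact. Hence there is $\varepsilon\in(0,\eta/2]$ with the following property. If $\|q-q_\kappa\|<\varepsilon,$ then the solution exists on $[-T,T],$ and on the rectangle we have $s(V)\leq1/\varepsilon$ and
\begin{equation}\label{EQ: open}
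\tau(V)\geq-\varepsilon\, s(V)\quad\Longrightarrow\quad |t|<T,\quad y>-\eta,\quad\lambda\geq\varepsilon.
\end{equation}
Indeed, points violating \eqref{EQ: open} for a sequence $\varepsilon\to0$ would accumulate at a point violating Lemma \ref{LEM: sweeping}.

For such a $q$ we have $\|\hat q-q_\kappa\|<\varepsilon+\eta^2\leq\eta.$ So there is a $(\hat q,\eta)$-net $Y$ in $S^{d-1}.$ Let $X$ be the net obtained from $Y$ by Proposition \ref{PROP: extension}. It satisfies (i). By \eqref{EQ: open},
$$X^{-1}(C_\varepsilon)=\big\{(u,t)\in Y^{-1}(C_\eta)\times[-T,T]:\ \tau(V)\geq-\varepsilon\,s(V)\big\},$$
which is a closed subset of a compact set. If $Y(u)$ is the pole of $S^{d-1},$ then $(u,0)$ belongs to this set and $X(u,0)=p.$ Finally, the Lam\'e coefficients of $X$ are at least $\min(\eta\varepsilon,\varepsilon^2)=\varepsilon^2$ on this set. Thus the theorem holds for $d$ with $\delta=\varepsilon^2.$
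\end{proof}

\begin{note}
Orthogonal coordinates with $\sum H_i^2=1$ describe the immersions in codimension $n-1$ studied by \textsc{Cartan} and \textsc{Moore}. They lead to the generalized sine-Gordon equation of \textsc{Tenenblat}--\textsc{Terng} \cite{TT} and \textsc{Aminov} \cite{Aminov}. The transport of an orthogonal net along the orthogonal trajectories of a family of spheres is classical (see \textsc{Darboux} \cite{Darboux}). An ansatz that adds one variable at a time, with quadratic relations among the coefficients, also underlies the local deformations of quadrics due to \textsc{Peterson} and \textsc{Dinc\u a} \cite{Dinca}.
\end{note}

\section{Isometric Immersions in Codimension $n$}\label{SEC: immersions}

In this section we turn nets into immersions and prove the first statement of Theorem \ref{THM: main}. Let $n\geq2$ and $\kappa>0,$ and let $X:U\to S^{n+1}$ be a $(q_\kappa,\delta)$-net. We give $U$ the metric $g=\sum H_i^2du_i^2$ induced by $X$ and identify $e_i$ with $\partial_i/H_i.$ We write $\tau$ for $\tau\circ X$ and put $m_i=\ip{e_i}{p}.$ Then
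$$\partial_i\tau=H_im_i,\qquad \partial_jm_i=h_{ij}m_j\quad(i\neq j).$$

\begin{lemma}\label{LEM: dual}
For all $i$ and all $j\neq i$ we have
\begin{align}
\partial_iH_i+\sum_{k\neq i}h_{ik}H_k&=\kappa\tau m_i,\label{EQ: first}\\
\partial_ih_{ji}+\partial_jh_{ij}+\sum_{k\neq i,j}h_{ik}h_{jk}&=\kappa m_im_j.\label{EQ: second}
\end{align}
\end{lemma}

\begin{proof}
We get \eqref{EQ: first} by applying $\partial_i$ to $\sum H_k^2=1+\kappa\tau^2$ and dividing by $2H_i.$ Now we apply $\partial_j$ to \eqref{EQ: first}. By \eqref{EQ: Darboux} the left hand side becomes
$$H_j\Big(\partial_ih_{ji}+\partial_jh_{ij}+\sum_{k\neq i,j}h_{ik}h_{jk}\Big)+h_{ij}\Big(\partial_jH_j+\sum_{k\neq j}h_{jk}H_k\Big),$$
and the right hand side becomes $\kappa H_jm_im_j+h_{ij}\kappa\tau m_j.$ The second summands agree by \eqref{EQ: first}. This proves \eqref{EQ: second}.
\end{proof}

Let $W$ be the trivial Euclidean vector bundle over $U$ with orthonormal frame $\nu_1,\dots,\nu_{n+1}.$ We define a metric connection on $W$ by $\nabla\nu_i=\sum_{j\neq i}\omega_{ij}\nu_j$ with $\omega_{ij}=h_{ji}\,du_j-h_{ij}\,du_i,$ that is
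$$\nabla_j\nu_i=h_{ji}\nu_j\quad(j\neq i),\qquad\nabla_i\nu_i=-\sum_{k\neq i}h_{ik}\nu_k.$$
Its curvature is denoted by $R^W.$ We further define a section $\xi$ of $W$ and a symmetric $W$-valued bilinear form $\beta$ by
\begin{equation}\label{EQ: beta}
\xi=\sum_iH_i\nu_i,\qquad \beta(v,w)=\sqrt\kappa\,\sum_iH_i\,du_i(v)\,du_i(w)\,\nu_i.
\end{equation}

\begin{lemma}\label{LEM: W}
The following hold on $U$:
\begin{enumerate}[(a)]
\item $|\xi|^2=1+\kappa\tau^2,$ $\ \nabla_j\xi=\kappa\tau m_j\nu_j$ and $\ip{\beta}{\xi}=\sqrt\kappa\,g.$
\item $\ip{\beta(v,v')}{\beta(w,w')}=\ip{\beta(v,w')}{\beta(w,v')}.$
\item $(\nabla_v\beta)(w,\cdot)=(\nabla_w\beta)(v,\cdot).$
\item $\ip{R^W\nu_i}{\nu_j}=\kappa m_im_j\,du_i\wedge du_j.$
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (b) and the first and last identities in (a) can be read off from \eqref{EQ: beta}. For $i\neq j$ the $\nu_i$-component of $\nabla_j\xi$ is $\partial_jH_i-h_{ji}H_j=0.$ The $\nu_j$-component is $\partial_jH_j+\sum_{i\neq j}h_{ji}H_i,$ which equals $\kappa\tau m_j$ by \eqref{EQ: first}.

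Identifying vectors and covectors we have $\beta(\partial_i,\cdot)=\sqrt\kappa\,e_i\otimes\nu_i.$ For $i\neq j$ the expression
$$\nabla_j(e_i\otimes\nu_i)=h_{ij}\,e_j\otimes\nu_i+h_{ji}\,e_i\otimes\nu_j$$
is symmetric in $i$ and $j.$ This is (c).

For $i\neq j$ we have $\ip{R^W\nu_i}{\nu_j}=d\omega_{ij}-\sum_{k\neq i,j}\omega_{ik}\wedge\omega_{kj},$ where
\begin{align*}
d\omega_{ij}&=(\partial_ih_{ji}+\partial_jh_{ij})\,du_i\wedge du_j+\sum_{k\neq i,j}\big(\partial_kh_{ji}\,du_k\wedge du_j+\partial_kh_{ij}\,du_i\wedge du_k\big),\\
\omega_{ik}\wedge\omega_{kj}&=-h_{ik}h_{jk}\,du_i\wedge du_j+h_{jk}h_{ki}\,du_k\wedge du_j+h_{ik}h_{kj}\,du_i\wedge du_k.
\end{align*}
The terms containing $du_k$ cancel by \eqref{EQ: Darboux}, and \eqref{EQ: second} yields (d).
\end{proof}

Let $\Sigma$ be a component of $\{\tau=0\}\subset U.$ It is a real analytic totally geodesic hypersurface of $U$ with unit normal $p=\sum m_ie_i.$ By Lemma \ref{LEM: covering} it is isometric to $S^n.$

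\begin{proposition}\label{PROP: immersion}
There is a real analytic isometric immersion $f:\Sigma\to Q^{2n}_{1+\kappa}$ whose second fundamental form is the restriction of $\alpha=\beta-\sqrt\kappa\,g\,\xi$ to $T\Sigma.$
\end{proposition}

\begin{proof}
By Lemma \ref{LEM: W}(a), $\xi$ is a parallel unit section of $W|_\Sigma.$ So $\mathcal N=\xi^\perp$ is a parallel subbundle of $W|_\Sigma$ of rank $n,$ and $\alpha$ is the $\mathcal N$-component of $\beta.$ We check the hypotheses of Theorem \ref{THM: fundamental} with $c=1+\kappa.$

Inserting $\beta=\alpha+\sqrt\kappa\,g\,\xi$ into Lemma \ref{LEM: W}(b) gives the Gauss equation with $1-c=-\kappa.$ Since $\Sigma$ is totally geodesic, Lemma \ref{LEM: W}(c) remains true for the restriction of $\beta$ to $\Sigma.$ As $g\,\xi$ is parallel on $\Sigma,$ this is the Codazzi equation for $\alpha.$

For $\nu\in W|_\Sigma$ define the endomorphism $A_\nu$ of $T\Sigma$ by $\ip{A_\nu v}{w}=\ip{\beta(v,w)}{\nu}.$ For $\nu\in\mathcal N$ this is the shape operator of $\alpha.$ The component of $e_i$ tangent to $\Sigma$ is $\bar e_i=e_i-m_ip.$ Therefore
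$$A_{\nu_i}v=\sqrt\kappa\,du_i(v)\,\bar e_i,\qquad\text{and}\qquad\ip{\bar e_i}{\bar e_j}=-m_im_j\quad(i\neq j).$$
It follows that
\begin{align*}
\ip{[A_{\nu_i},A_{\nu_j}]v}{w}&=\ip{A_{\nu_j}v}{A_{\nu_i}w}-\ip{A_{\nu_i}v}{A_{\nu_j}w}\\
&=\kappa m_im_j\big(du_i(v)\,du_j(w)-du_j(v)\,du_i(w)\big).
\end{align*}
By Lemma \ref{LEM: W}(d) this equals $\ip{R^W(v,w)\nu_i}{\nu_j}.$ So the Ricci equation holds on $W|_\Sigma,$ and hence on its parallel subbundle $\mathcal N.$ All data are real analytic, and Theorem \ref{THM: fundamental} applies.
\end{proof}

\begin{proof}[\indent\textsc{Proof of the first statement of Theorem \ref{THM: main}}]
Let $\kappa=R^2-1.$ Theorem \ref{THM: nets} provides a $(q_\kappa,\delta)$-net in $S^{n+1}.$ Proposition \ref{PROP: immersion} then gives a real analytic isometric immersion $S^n\to S^{2n}(1/R).$ We rescale both spheres by the factor $R.$
\end{proof}

\begin{remark}
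For each $R>1$ we obtain infinitely many pairwise non-congruent immersions. Indeed, in the last step of the induction the parameter $a$ may be taken arbitrarily small. Choose $\Sigma$ through a point with $t=0$ and $y=0.$ At this point $e_{n+1}$ is tangent to $\Sigma$ and $H_{n+1}=a,$ so that $|\alpha(e_{n+1},e_{n+1})|^2=\kappa(a^{-2}-1).$ Thus the maximum of $|\alpha|$ takes arbitrarily large values.
\end{remark}

\begin{corollary}\label{COR: table}
Let $n\geq2,$ $c>0$ and $\tilde c\in\R.$ The least $N$ for which the sphere $Q^n_c$ has a smooth isometric immersion into $Q^N_{\tilde c}$ is
$$N=\begin{cases}n+1&\text{if }\tilde c<c,\\ n&\text{if }\tilde c=c,\\ 2n&\text{if }\tilde c>c.\end{cases}$$
The same holds for real analytic immersions.
\end{corollary}

\begin{proof}
In the first case $Q^n_c$ is a distance sphere in $Q^{n+1}_{\tilde c},$ and $N=n$ is impossible because the curvatures differ. The second case is trivial. The third follows by rescaling from the immersions just constructed and from \textsc{Moore}'s theorem quoted in the introduction.
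\end{proof}

\section{Embeddings}\label{SEC: embeddings}

The lower bound (iii) on the Lam\'e coefficients is uniform for $q$ near $q_0=1.$ This gives control of the second fundamental form as $R\to1.$

\begin{proof}[\indent\textsc{Proof of the second statement of Theorem \ref{THM: main}}]
Let $\delta$ be the constant of Theorem \ref{THM: nets} for $q_0$ and $d=n+1,$ and put $R_n=\sqrt{1+\delta^2}.$ Let $1<R\leq R_n$ and $\kappa=R^2-1.$ Then $\|q_\kappa-q_0\|=\kappa\leq\delta^2<\delta,$ so there is a $(q_\kappa,\delta)$-net in $S^{n+1}.$ Let $f:S^n\to S^{2n}(1/R)\subset\R^{2n+1}$ be the immersion of Proposition \ref{PROP: immersion}. For a unit tangent vector $v$ we have
$$|\beta(v,v)|^2=\kappa\sum_i\frac{\ip{e_i}{v}^4}{H_i^2}\leq\frac{\kappa}{\delta^2}\leq1.$$

Join two distinct points of $S^n$ by a unit speed geodesic of length $\ell\leq\pi,$ and let $\gamma:[-\ell/2,\ell/2]\to\R^{2n+1}$ be its image under $f.$ With $v$ the velocity of the geodesic,
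$$|\gamma''|^2=|\alpha(v,v)|^2+1+\kappa=|\beta(v,v)|^2+1\leq2.$$
So the angle between $\gamma'(r)$ and $\gamma'(0)$ is at most $\sqrt2\,|r|<\pi.$ Hence
$$\ip{\gamma(\ell/2)-\gamma(-\ell/2)}{\gamma'(0)}\geq\int_{-\ell/2}^{\ell/2}\cos(\sqrt2\,r)\,dr=\sqrt2\,\sin\big(\ell/\sqrt2\big)>0.$$
Thus $f$ is injective, and it is an embedding since $S^n$ is compact.
\end{proof}

\appendix
\section{Proof of the Sweeping Lemma}\label{APP: sweeping}

Here $q=q_\kappa,$ so that $Q=s^2+\kappa\tau^2.$ The solutions of \eqref{EQ: ODE} blow up when the hyperspheres shrink to a point. We introduce variables in which the system stays regular up to this moment, and then determine to first order in $b$ on which side of the equator that point lies.

The reflection $\iota:(s,\tau,z)\mapsto(s,\tau,-z)$ preserves $Q.$ Hence $(\iota E_0,\iota E_1,-\iota E_2,\lambda_0,\lambda_1),$ evaluated at $-t,$ solves the same initial value problem. So $\tau(V)$ and $\lambda$ are even in $t,$ and it suffices to consider $t\geq0.$ We always assume $a>0.$

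\subsection*{A regular system}
Let $e=(1,0,0)$ and $c=(0,\sin\theta,\cos\theta).$ The unit spacelike vector $E_2$ can be written as
$$E_2=\frac{\sin\varphi\;e+c}{\cos\varphi},\qquad|\varphi|<\frac\pi2.$$
The corresponding hypersphere has center $c$ and radius $\frac\pi2-\varphi.$ The vectors
$$F_0=\frac{e+\sin\varphi\;c}{\cos\varphi},\qquad F_1=(0,\cos\theta,-\sin\theta)$$
form a Lorentz orthonormal basis of $E_2^\perp.$ Therefore
$$E_0=\cosh\sigma\,F_0+\sinh\sigma\,F_1,\qquad E_1=\sinh\sigma\,F_0+\cosh\sigma\,F_1.$$
This defines smooth functions $\varphi,\theta,\sigma$ of $t$ which vanish at $t=0.$ Differentiation gives
$$\dot F_0=\frac{\dot\varphi}{\cos\varphi}E_2+\dot\theta\tan\varphi\,F_1,\qquad
\dot F_1=-\frac{\dot\theta}{\cos\varphi}E_2+\dot\theta\tan\varphi\,F_0.$$
Let $\Lambda$ be the linear form on $E_2^\perp$ with $\Lambda(E_0)=\lambda_0$ and $\Lambda(E_1)=\lambda_1.$ The equations $\dot E_0=\lambda_0E_2$ and $\dot E_1=\lambda_1E_2$ now read
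\begin{equation}\label{EQ: Lambda}
\dot\sigma=-\dot\theta\tan\varphi,\qquad\Lambda(F_0)=\frac{\dot\varphi}{\cos\varphi},\qquad\Lambda(F_1)=-\frac{\dot\theta}{\cos\varphi}.
\end{equation}
In particular $\dot\varphi(0)=a>0.$

By \eqref{EQ: integral} the bilinear form $Q-\Lambda\otimes\Lambda$ on $E_2^\perp$ has the constant matrix
$\left(\begin{smallmatrix}1-a^2&-ab\\-ab&\kappa-b^2\end{smallmatrix}\right)$
in the basis $E_0,E_1.$ Its values on $(F_0,F_0)$ and $(F_0,F_1)$ are therefore
\begin{align*}
P_0&=(1-a^2)\cosh^2\sigma+ab\sinh2\sigma+(\kappa-b^2)\sinh^2\sigma,\\
P_1&=-(1+\kappa-a^2-b^2)\sinh\sigma\cosh\sigma-ab\cosh2\sigma.
\end{align*}
On the other hand
$$Q(F_0,F_0)=\frac{1+\kappa\sin^2\varphi\sin^2\theta}{\cos^2\varphi},\qquad Q(F_0,F_1)=\kappa\tan\varphi\sin\theta\cos\theta.$$
Together with \eqref{EQ: Lambda} this yields
\begin{equation}\label{EQ: DB}
\begin{aligned}
\dot\varphi^2&=D:=1+\kappa\sin^2\varphi\sin^2\theta-P_0\cos^2\varphi,\\
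\dot\varphi\,\Lambda(F_1)&=B:=\kappa\sin\varphi\sin\theta\cos\theta-P_1\cos\varphi.
\end{aligned}
\end{equation}
As long as $\dot\varphi>0$ we may use $\varphi$ as the independent variable, and we obtain
\begin{equation}\label{EQ: reduced}
\frac{d\theta}{d\varphi}=-\frac{B\cos\varphi}{D},\qquad\frac{d\sigma}{d\varphi}=\frac{B\sin\varphi}{D},\qquad\theta(0)=\sigma(0)=0.
\end{equation}
The functions $B$ and $D$ are real analytic in $(\varphi,\theta,\sigma,a,b)$ everywhere, including $\varphi=\frac\pi2.$

For $b=0$ the solution of \eqref{EQ: reduced} is $\theta=\sigma=0.$ Along it $B=0,$ and $D$ equals
$$D_a=\sin^2\varphi+a^2\cos^2\varphi>0.$$
So for fixed $a$ and small $|b|$ the solution of \eqref{EQ: reduced} exists on the closed interval $[0,\frac\pi2],$ depends smoothly on $b,$ and has $D>0.$ Moreover
\begin{equation}\label{EQ: limit}
\theta\to0,\quad\sigma\to0,\quad B\to0,\quad D\to D_a\qquad\text{uniformly on }[0,\tfrac\pi2]\text{ as }b\to0.
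\end{equation}
For such $b$ let $[0,t_*)$ be the maximal interval on which the solution of \eqref{EQ: ODE} exists and $\dot\varphi>0.$ Then $\varphi$ maps $[0,t_*)$ onto $[0,\frac\pi2).$ Indeed, $t_*$ is finite because $\dot\varphi=\sqrt D$ is bounded away from zero. If $\varphi$ had a limit below $\frac\pi2,$ then by \eqref{EQ: Lambda} and \eqref{EQ: DB} the frame and $\lambda_0,\lambda_1$ would converge as $t\to t_*,$ and $\dot\varphi$ would have a positive limit. This would contradict maximality.

\subsection*{The position of the limit point}
Let $\theta_1$ and $\sigma_1$ be the derivatives of $\theta$ and $\sigma$ with respect to $b$ at $b=0.$ They vanish at $\varphi=0$ and solve the linear system
\begin{gather*}
\frac{d\theta_1}{d\varphi}=-\frac{B_1\cos\varphi}{D_a},\qquad\frac{d\sigma_1}{d\varphi}=\frac{B_1\sin\varphi}{D_a},\\
B_1=\kappa\,\theta_1\sin\varphi+\big((1+\kappa-a^2)\sigma_1+a\big)\cos\varphi.
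\end{gather*}
Its coefficients are real analytic in $(\varphi,a)\in\R\times(0,\infty).$ Thus $\Theta(a):=\theta_1(\frac\pi2)$ is a real analytic function on $(0,\infty).$ We need small values of $a,$ but we evaluate $\Theta$ at $a=\sqrt{1+\kappa},$ where the first equation decouples:
$$\frac{d\theta_1}{d\varphi}+\frac{\kappa\sin\varphi\cos\varphi}{D_a}\,\theta_1=-\frac{a\cos^2\varphi}{D_a}.$$
The right hand side is negative on $[0,\frac\pi2),$ so $\Theta(\sqrt{1+\kappa})<0$ by variation of constants. Hence $\Theta$ does not vanish identically on any interval.

We fix $a\in(0,\eta/2)$ with $\Theta(a)\neq0,$ and then $\varphi_1\in(0,\frac\pi2)$ such that $\theta_1$ has no zero on $[\varphi_1,\frac\pi2].$ From now on $b$ has the sign opposite to that of $\Theta(a).$ Since $\theta/b\to\theta_1$ uniformly as $b\to0,$ we have for small $|b|$
\begin{equation}\label{EQ: negative}
-\tfrac\pi2<\theta<0\qquad\text{on }[\varphi_1,\tfrac\pi2].
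\end{equation}

\subsection*{Conclusion}
For $y\in[-1,1]$ we have $V=\rho\,(F_0+wF_1)$ with
$$\rho=\cosh\sigma+y\sinh\sigma>0,\qquad w=\frac{\sinh\sigma+y\cosh\sigma}{\cosh\sigma+y\sinh\sigma}\in[-1,1].$$
By \eqref{EQ: Lambda} and \eqref{EQ: DB},
$$\lambda=\Lambda(V)=\frac{\rho\,(D+wB\cos\varphi)}{\sqrt D\,\cos\varphi},\qquad
\tau(V)=\rho\cos\theta\,(w+\tan\varphi\tan\theta).$$
By \eqref{EQ: limit} we can fix $b$ with $|b|<\eta/2$ so small that \eqref{EQ: negative} holds, that
$$|\theta|<\tfrac\pi2,\qquad|B|<D,\qquad|w-y|<\eta/2$$
for all $\varphi\in[0,\frac\pi2]$ and $y\in[-1,1],$ and that $|\tan\varphi\tan\theta|<\eta/2$ on $[0,\varphi_1].$ Then $a+|b|<\eta,$ and $\lambda>0$ on $[0,t_*)\times[-1,1].$

The inequality $\tau(V)\geq0$ is equivalent to
\begin{equation}\label{EQ: w}
w\geq-\tan\varphi\tan\theta.
\end{equation}
The right hand side exceeds $-\eta/2$ on $[0,\varphi_1],$ and by \eqref{EQ: negative} it is positive on $[\varphi_1,\frac\pi2).$ So $\tau(V)\geq0$ implies $w>-\eta/2$ and hence $y>-\eta.$ Finally, since $\theta(\frac\pi2)<0,$ the right hand side of \eqref{EQ: w} tends to $+\infty$ as $\varphi\to\frac\pi2.$ We choose a time $T\in(0,t_*)$ at which it exceeds $1.$ Then $\tau(V(T,y))<0$ for all $y\in[-1,1].$ This proves Lemma \ref{LEM: sweeping}.\qed

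\end{document}
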